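\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathcal M}

\begin{document}
\title{The Fukaya--Yamaguchi conjecture holds under bounded covering geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the fundamental group of a closed manifold of nonnegative Ricci curvature has an abelian subgroup of uniformly bounded index, provided that the diameter is bounded and the universal covers of balls of a fixed radius are noncollapsed. The manifold and its universal cover may collapse, and no upper curvature bound is assumed. The result follows from a Margulis lemma in which the nilpotent subgroup has central torsion. The same lemma gives a uniform Jordan theorem for isometry groups of simply connected manifolds.
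\end{abstract}
\maketitle

\section{Introduction}

We prove the Fukaya--Yamaguchi conjecture, in its Ricci curvature form, for manifolds whose small balls have noncollapsed universal covers. For the same class we control the torsion in the Margulis lemma and the finite groups of isometries.

Call a group \emph{$C$-abelian} if it has an abelian subgroup of index at most $C$. By Cheeger and Gromoll \cite{CG}, the fundamental group of a closed manifold with $\Ric\ge0$ is virtually abelian. Fukaya and Yamaguchi \cite{FY} conjectured that it is $C(n)$-abelian if the dimension is $n$ and the sectional curvature is nonnegative. Nilpotent subgroups of bounded index were found by Kapovitch, Petrunin and Tuschmann \cite{KPT} and, for Ricci curvature, by Kapovitch and Wilking \cite{KW}. The remaining difficulty is torsion, and the main conjecture of \cite{KPT} predicts that, in almost nonnegative curvature, it is central after passing to a subgroup of bounded index. Bru\`e, Naber and Semola proved the Fukaya--Yamaguchi conjecture for $n\le4$ \cite{BNS1} and disproved its Ricci version \cite{BNS2}. Wiemeler \cite{Wi} proved it in the presence of certain torus actions.

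For a point $x$ of a complete Riemannian $n$-manifold $M$, let $(\widetilde B_\rho(x),\tilde x)$ be the universal cover of the open ball $B_\rho(x)$. Following Huang, Kong, Rong and Xu \cite{HKRX}, we say that $M$ has \emph{$(\rho,v)$-bounded covering geometry} if, for every $x\in M$, the ball $B_\rho(\tilde x)\subset\widetilde B_\rho(x)$ has volume at least $v$. Let $\M(n,\rho,v)$ be the class of complete connected $n$-manifolds with this property and $\Ric\ge-(n-1)$. For a group $\Gamma$ of isometries, $\Gamma_\epsilon(x)$ is the subgroup generated by the elements that move $x$ by at most $\epsilon$.

\begin{thm}[Margulis lemma with central torsion]\label{th:main}
Given $n$ and $\rho,v,D>0$, there are $\epsilon>0$ and $C$ with the following property. Let $M\in\M(n,\rho,v)$ be simply connected, and let $\Gamma\le\Isom(M)$ be discrete with $\diam(M/\Gamma)\le D$. Then, for every $x\in M$, the group $\Gamma_\epsilon(x)$ has a subgroup of index at most $C$ of the form $N/Z$, where $N$ is torsion-free nilpotent of Hirsch length at most $C$ and $Z$ is central in $N$. In particular, the torsion of this subgroup lies in its center.
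\end{thm}

The action need not be free. This is used for the first corollary as well as for the second.

\begin{cor}[Fundamental groups]\label{co:FY}
Let $M\in\M(n,\rho,v)$ be closed, with $\Ric\ge0$ and $\diam(M)\le D$. Then $\pi_1(M)$ is $C(n,\rho,v,D)$-abelian.
\end{cor}

\begin{cor}[Uniform Jordan theorem]\label{co:J}
Let $M\in\M(n,\rho,v)$ be closed and simply connected, with $\diam(M)\le D$. Then every finite group of isometries of $M$ is $C(n,\rho,v,D)$-abelian.
\end{cor}

By the examples in \cite{BNS2}, the constants in both corollaries must depend on the covering geometry. Simple connectivity is needed in Corollary \ref{co:J}, see Example \ref{ex:nil}. We do not settle the original conjecture, which says that for nonnegative sectional curvature the constant depends only on $n$.

Uniform abelian subgroups were known when the universal cover itself is noncollapsed, by Mazur, Rong and Wang \cite{MRW} and Pan and Rong \cite{PR}. In the collapsed case, results such as Rong's theorem on pinched manifolds \cite{Ro} rely on the nilpotent Killing structures of Cheeger, Fukaya and Gromov \cite{CFG}, and hence on two-sided curvature bounds. Wang \cite{Wa} recently constructed nilpotent structures when the local covers are almost Euclidean at all small scales. Each of these hypotheses implies bounded covering geometry. Ours allows collapse together with arbitrary noncollapsed singularities in the limits of the local covers, and we use no fibration or Killing structure.

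Here is the idea of the proof. Along a sequence of manifolds we lift isometries with small displacement to the local covers. The lifts form local groups without small subgroups, by a blow-up argument as in \cite{CC2,So}. The theory of approximate groups \cite{BGT,Za} turns these local groups into torsion-free nilpotent groups. The main step is to show that the groups attached to different balls form a local system. It rests on two facts: only boundedly many short loops die when a ball is enlarged, and a nontrivial limit isometry has a fixed point set of measure zero \cite{So,GS}. On a simply connected manifold the local system is trivial. Thus $\Gamma$ acts on its fiber $N$, and this forces the kernel of $N\to\Gamma$ to be central. The argument is a discrete counterpart of Nomizu's extension of local Killing fields \cite{No}.

Section \ref{se:pre} collects the tools. Section \ref{se:loc} studies a single ball, and Section \ref{se:proof} proves Theorem \ref{th:main}. The corollaries and the example are in Section \ref{se:cor}.

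\section{Preliminaries}\label{se:pre}

Paths are piecewise smooth and homotopies of paths fix endpoints. The path $\alpha*\alpha'$ runs first through $\alpha$. We assume $n\ge2$.

\subsection{Local covers}
Closed balls of radius less than $t$ about $\tilde x\in\widetilde B_t(x)$ are compact, so volume comparison applies inside them. For $r\le t\le\rho$, lifting paths shows that the natural local isometry $\widetilde B_t(x)\to\widetilde B_\rho(x)$ maps the $r$-ball about the base point onto the $r$-ball. Hence, after changing $v$, we may assume $\rho\le1$, and for $M\in\M(n,\rho,v)$ we have
\begin{equation}\label{eq:vol}
c\,r^n\le\vol\,B_r(\tilde x)\le c^{-1}r^n\quad\text{in }\widetilde B_t(x),\qquad c=c(n,\rho,v)>0.
\end{equation}
The same lifting argument shows that Riemannian covers of $M$ belong to $\M(n,\rho,v)$.

\begin{lemma}\label{lm:count}
There is an integer $C_0=C_0(n,\rho,v)$ such that, for $t\le\rho$, at most $C_0$ elements of the kernel of $\pi_1(B_t(x),x)\to\pi_1(B_\rho(x),x)$ are represented by loops of length at most $t/2$.
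\end{lemma}
\begin{proof}
Let $S$ be the set of these elements. Every point of the $t/4$-ball in $\widetilde B_\rho(x)$ has a preimage $y$ in the $t/4$-ball of $\widetilde B_t(x)$. The points $ky$, $k\in S$, are distinct preimages in the $t$-ball. By \eqref{eq:vol}, $|S|\,c\,(t/4)^n\le c^{-1}t^n$.
\end{proof}

\subsection{Limit spaces}
We use the compactness and stability of pointed $\RCD(K,N)$-spaces, $N<\infty$, under measured Gromov--Hausdorff convergence \cite{GMS}, and the following two results. Reference measures have full support.

\begin{thm}[Gigli--Rajala--Sturm \cite{GRS}, Mondino--Naber \cite{MN}]\label{th:rcd}
Let $(Y,d,\m)$ be an $\RCD(K,N)$-space with $N<\infty$.
\begin{enumerate}
\item If $\mu_0\ll\m$ and $\mu_1$ are probability measures with bounded support, every optimal plan from $\mu_0$ to $\mu_1$ for the cost $d^2$ is induced by a map.
\item At $\m$-almost every point the tangent cone is unique and Euclidean.
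\end{enumerate}
\end{thm}

Sosa \cite[Lemma 4.1]{So} deduced from the uniqueness of optimal maps that nontrivial isometries have null fixed point sets; see also \cite{GS}. We need his argument for maps that are defined only on a ball.

\begin{lemma}\label{lm:fix}
Let $Y$ be as above, $B\subset Y$, and let $f,f':B\to Y$ preserve distances. If $f=f'$ on a compact set $E\subset B$ with $\m(f(E))>0$, then $f=f'$.
\end{lemma}
\begin{proof}
Suppose that $f(z)\ne f'(z)$. All points of $f(E)$ are equidistant from these two points. So all plans from the normalized restriction of $\m$ to $f(E)$ to the measure $\frac12(\delta_{f(z)}+\delta_{f'(z)})$ have the same cost. The product plan is then optimal, but it is not induced by a map.
\end{proof}

Local covers are incomplete. We complete them by a time change, a device used for instance in \cite{HS}. From now on
\[R=\rho/100.\]

\begin{lemma}\label{lm:limit}
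Let $M_i\in\M(n,\rho,v)$, $x_i\in M_i$ and $s\in[\rho/4,\rho]$. Along a subsequence, the closed balls $\bar B_{3R}(\tilde x_i)\subset\widetilde B_s(x_i)$ converge to a ball $\bar B_{3R}(y_0)$ in an $\RCD(K,n+1)$-space $Y$, for some $K\in\RR$.

Moreover, for every $\eta>0$ there are $t\in(0,R/4)$ and points $y_i\to y\in B_{R/4}(y_0)$ such that every ball of radius $\tau\le t$ centered in $B_t(y)$, or in $B_t(y_i)$ for large $i$, is within pointed Gromov--Hausdorff distance $\eta\tau$ of a $\tau$-ball in $\RR^n$.
\end{lemma}
\begin{proof}
By \cite[Theorem 6.33]{CC} there is a smooth $\psi:M_i\to[0,1]$, compactly supported in $B_s(x_i)$ and equal to $1$ on $B_{s/2}(x_i)$, with $|d\psi|+|\Delta\psi|\le C(n,s)$. Lift $\psi$ to $\widetilde B_s(x_i)$. On the component of $\{\psi>0\}$ containing $\tilde x_i$, consider the complete metric $g'=\psi^{-2}g$ and the measure $\psi^{-2}\vol_g$. With $u=-\log\psi$, this measure is $e^{-(n-2)u}\vol_{g'}$. Its $(n+1)$-Bakry--\'Emery tensor is
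\[
\Ric_{g'}+(n-2)\mathrm{Hess}_{g'}u-(n-2)^2du\otimes du
=\Ric_g-(n-1)(n-2)\,du\otimes du-(\Delta_g u)g .
\]
Since $\psi^2|du|^2=|d\psi|^2$ and $\psi^2\Delta u=|d\psi|^2-\psi\Delta\psi$, it is bounded below by $Kg'$ with $K=K(n,s)$. Distances in $\bar B_{3R}(\tilde x_i)$ are unchanged because $3R<s/8$. Compactness and \eqref{eq:vol} give the first claim.

By \eqref{eq:vol} and volume comparison, the limit measure is Ahlfors $n$-regular on $B_R(y_0)$. A Euclidean tangent cone at a point of this ball therefore has dimension $n$. By Theorem \ref{th:rcd}, some $y\in B_{R/4}(y_0)$ has tangent cone $\RR^n$. Now recall that a small ball with compact closure and $\Ric\ge-(n-1)$ is close to a Euclidean ball exactly when its volume is almost Euclidean \cite{Co,CC1}. So a small ball of fixed radius about $y_i$ has almost Euclidean volume. By volume comparison, so do all much smaller balls centered sufficiently near $y_i$. These balls are then almost Euclidean, and this property passes to the limit.
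\end{proof}

\subsection{Local groups}
We refer to \cite{Go} and \cite[Appendix B]{BGT} for local groups. A map $f$ on a subset $U$ of a local group is a \emph{local homomorphism} if $f(gh)=f(g)f(h)$ whenever $g,h,gh\in U$.

\begin{thm}[Goldbring \cite{Go}]\label{th:Go}
A locally compact local group that has an identity neighborhood containing no nontrivial subgroup is locally isomorphic to a Lie group.
\end{thm}

Let $G$ be a connected Lie group with a left-invariant Riemannian metric. Let $A_i$ be finite local groups, and let $\phi_i$ be maps from subsets of $A_i$ to $G$ with $\phi_i(e)=e$. Put $A_i(r)=\phi_i^{-1}(\bar B_r(e))$. We call $(A_i,\phi_i)$ a \emph{Lie approximation} if there are $R_0>0$ and positive numbers $\eta_i\to0$ such that:
\begin{itemize}
\item every product of at most $1000$ factors from $A_i(R_0)^{\pm1}$ is well defined, and $\phi_i$ maps it to within $\eta_i$ of the corresponding product in $G$;
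\item every point of $\bar B_{R_0}(e)$ is within $\eta_i$ of the image of $\phi_i$.
\end{itemize}
It has \emph{no small subgroups} if, for some $r>0$ and all large $i$, the set $A_i(r)$ contains no nontrivial subgroup.

\begin{thm}[Breuillard--Green--Tao \cite{BGT}, Zamora \cite{Za}]\label{th:BGT}
Let $(A_i,\phi_i)$ be a Lie approximation with no small subgroups, and let $\epsilon>0$ be small. Along a subsequence there are $\delta\in(0,\epsilon)$, torsion-free nilpotent groups $\Lambda_i$ of Hirsch length $\dim G$, and local homomorphisms $\sigma:A_i(\delta)\to\Lambda_i$ with the following property. Every local homomorphism $f$ from $A_i(\epsilon)$ to a group agrees on $A_i(\delta)$ with $F\circ\sigma$, for some homomorphism $F$ defined on $\Lambda_i$.
\end{thm}

In the sources this is phrased in terms of nilprogressions; see \cite[Section 9 and Appendix C]{BGT}, \cite{Za}, and the summary in \cite[Section 2.2]{Wa}. A small identity neighborhood contains a nilprogression in normal form, whose small dilates in turn contain sets $A_i(\delta)$. The group $\Lambda_i$ is presented by the generators and commutator relations of this nilprogression, and it is torsion-free nilpotent by \cite[Theorem 2.53]{Za}. These relations hold inside $A_i(\epsilon)$, so $f$ preserves them.

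We need a version of $\Lambda_i$ that is determined by arbitrarily small elements. The construction is the usual monodromy argument, compare \cite{FY,Za}.

\begin{prop}\label{pr:glob}
Let $(A_i,\phi_i)$ be a Lie approximation with no small subgroups. Along a subsequence there are $\epsilon_0>0$, $\delta_i\to0$, groups $N_i$, and local homomorphisms $\iota:A_i(\epsilon_0)\to N_i$ such that:
\begin{enumerate}
\item $N_i$ is generated by $\iota(A_i(\delta_i))$;
\item for every $r\in[\delta_i,\epsilon_0]$, every local homomorphism from $A_i(r)$ to a group has the form $F\circ\iota$ for a unique homomorphism $F$ defined on $N_i$;
\item $N_i$ is torsion-free nilpotent of Hirsch length at most $\dim G$.
\end{enumerate}
\end{prop}
\begin{proof}
Shrink $R_0$ below the convexity radius of $G$, and set $\epsilon_0=R_0/10$ and $\delta_i=10\eta_i$. Let $N_i$ have generators $[g]$, $g\in A_i(\delta_i)$, and relations $[g][h]=[gh]$ whenever $g,h,gh\in A_i(\delta_i)$. A \emph{chain} is a sequence $g_0,\dots,g_k$ in $A_i(5\epsilon_0)$ whose gaps $d(\phi_i(g_{j-1}),\phi_i(g_j))$ are at most $5\eta_i$. Its \emph{value} is $[g_0^{-1}g_1]\cdots[g_{k-1}^{-1}g_k]$.

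Closed chains have trivial value. Indeed, fill the geodesic polygon through the points $\phi_i(g_j)$ by a disc in $\bar B_{5\epsilon_0}(e)$, and triangulate it so that the images of edges have diameter at most $\eta_i$. Label each boundary vertex by the $g_j$ at the nearer end of its side. Label each interior vertex by an element whose image is within $\eta_i$ of it. Adjacent labels $g,h$ satisfy $g^{-1}h\in A_i(7\eta_i)$, so each triangle is a relation of $N_i$.

Following a geodesic, we can join $e$ to any $g\in A_i(r)$, $r\le\epsilon_0$, by a chain in $A_i(r)$ with gaps at most $3\eta_i$. Let $\iota(g)$ be its value. The translate by $g$ of such a chain from $e$ to $h$ is a chain from $g$ to $gh$, so $\iota$ is a local homomorphism. Multiplying along the chain gives $\iota(g)=[g]$ on $A_i(\delta_i)$, which proves (1). A local homomorphism $f$ on $A_i(r)$ defines $F$ by $F([g])=f(g)$, and the same multiplication gives $F\circ\iota=f$. This proves (2).

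Apply Theorem \ref{th:BGT} to $f=\iota$ to get $F:\Lambda_i\to N_i$, and apply (2) to $\sigma$ to get $F':N_i\to\Lambda_i$. Then $FF'$ fixes the generators of $N_i$. Hence $F'$ is injective, which proves (3).
\end{proof}

\section{Local groups of marked isometries}\label{se:loc}

In this section and the next we fix manifolds $M_i\in\M(n,\rho,v)$, discrete groups $\Gamma_i\le\Isom(M_i)$, and points $x_i^1,\dots,x_i^m\in M_i$, with $m$ independent of $i$. We often omit the index $i$.

First we choose a radius near which no short loop dies. Set $w=\rho/(1000\,mC_0)$ and $s_j=\rho/4+jw$ for $0\le j\le mC_0$. Count the elements of the groups $\pi_1(B_{\rho/4}(x^a),x^a)$, $1\le a\le m$, that have a representative of length at most $\rho/8$ and die in $B_{s_j}(x^a)$. By Lemma \ref{lm:count} the total lies between $m$ and $mC_0$, and it is nondecreasing in $j$. So it takes the same value at two consecutive indices. Along a subsequence we obtain $s\in(\rho/4,\rho/3)$ such that, for every $a$,
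\begin{equation}\label{eq:stable}
\begin{gathered}
\text{a loop at $x^a$ of length at most $\rho/8$ that is contractible in $B_s(x^a)$}\\
\text{is contractible in $B_{s-w}(x^a)$.}
\end{gathered}
\end{equation}
For the rest of this section $x=x^a$ for a fixed $a$.

A \emph{marked isometry} at $x$ is a pair $g=(\gamma,c)$, where $\gamma\in\Gamma$ and $c$ is a path from $x$ to $\gamma x$. Its length is the length of $c$. Two marked isometries are \emph{homotopic in $V$} if they have the same isometry and their paths are homotopic in $V$. We set
\[
(\gamma,c)(\gamma',c')=(\gamma\gamma',\,c*\gamma c'),\qquad
(\gamma,c)^{-1}=(\gamma^{-1},\gamma^{-1}c^{-1}),\qquad
g^\alpha=(\gamma,\,\alpha^{-1}*c*\gamma\alpha).
\]
Here $\alpha$ is a path starting at $x$, and $g^\alpha$ is marked at its endpoint. Let $A_i$ be the set of marked isometries at $x$ of length less than $w$, modulo homotopy in $B_s(x)$. It is finite because $\Gamma$ is discrete.

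Represent points of $\widetilde B_s(x)$ by classes $[\alpha]$ of paths starting at $x$. For $g=(\gamma,c)\in A_i$ define
\[
f_g:B_{4R}(\tilde x)\to\widetilde B_s(x),\qquad f_g([\alpha])=[c*\gamma\alpha],\qquad\mathrm{length}(\alpha)<4R .
\]
Two choices of $\alpha$ form a loop that, by \eqref{eq:stable}, is contractible in $B_{s-w}(x)$. Its image under $\gamma$ is contractible in $B_{s-w}(\gamma x)\subset B_s(x)$. So $f_g$ is well defined. It is a lift of $\gamma$, hence a local isometry, and its restriction to any nonempty open set determines $g$.

On $B_{3R}(\tilde x)$ we have $f_{gh}=f_gf_h$ whenever $gh\in A_i$, and $f_{g^{-1}}f_g=\id$. Thus $A_i$ is a local group. Applying $f_g$ and $f_{g^{-1}}$ to minimizing geodesics shows that $f_g$ preserves distances on $\bar B_R(\tilde x)$, and that it maps small balls centered there onto balls. Put
\[\|g\|=\sup\{d(y,f_gy):y\in\bar B_R(\tilde x)\}.\]
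For $y=[\alpha]$, the distance $d(y,f_gy)$ is the infimum of the lengths of the marked isometries homotopic to $g^\alpha$ in $B_s(x)$.

Let $(Y,y_0)$ be given by Lemma \ref{lm:limit}. By the Arzel\`a--Ascoli theorem, along a subsequence the sets $\{f_g:g\in A_i\}$ converge to a compact set $A_\infty$ of distance preserving maps $\bar B_R(y_0)\to Y$. These maps send small balls in $B_R(y_0)$ onto balls. So, by Lemma \ref{lm:fix}, each of them is determined by its restriction to any such ball. Composition and inversion near $y_0$ therefore define products and inverses of elements of $A_\infty$ that move $y_0$ by less than $w/2$. These operations are the limits of those of $A_i$, and they are continuous by compactness. Hence a neighborhood of the identity in $A_\infty$ is a locally compact local group.

The next proof adapts the blow-up argument of \cite[Section 4]{CC2} and \cite[Proposition 3.1]{So}. For isometry groups of complete noncollapsed manifolds, the statement about the sequence is in \cite{PR}.

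\begin{prop}\label{pr:nss}
There is $\epsilon>0$ such that neither $A_\infty$ nor $A_i$, for large $i$, has a nontrivial subgroup all of whose elements satisfy $\|h\|\le\epsilon$.
\end{prop}
\begin{proof}
For $\eta>0$ take $t,y,y_i$ from Lemma \ref{lm:limit}, and let $\epsilon=t/50$. Suppose that $H$ is such a subgroup. Being nontrivial, it moves some point $z$ of $B_t(y)$, respectively of $B_t(y_i)$. Let $\Delta(\tau)$ be the supremum of the displacements of points of $B_\tau(z)$ under $H$. Then $\Delta(t)\le t/50$, while $\Delta(\tau)/\tau\to\infty$ as $\tau\to0$. So some $\tau=2^{-j}t$ satisfies
\[\Delta(\tau)\le\tau/50\qquad\text{and}\qquad\Delta(\tau/2)>\tau/100 .\]

Suppose that this happens for a sequence $\eta\to0$. Rescale by $1/\tau$ and pass to the limit. Distance preserving maps of a Euclidean ball extend to $\RR^n$, so we obtain a nontrivial subgroup of $\Isom(\RR^n)$ that moves points of $B_1(0)$ by at most $1/50$. It fixes a point $p$ with $|p|\le1/50$. But a nontrivial orthogonal map has a power that moves some unit vector by at least $1$. So a point at distance $1/2$ from $p$ is moved by at least $1/2$, a contradiction.
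\end{proof}

By Theorem \ref{th:Go} we may identify a neighborhood of the identity in $A_\infty$ with one in a connected Lie group $G$. Let $\phi_i(g)$ be an element of $A_\infty$ nearest to $f_g$, whenever it lies in this neighborhood, and let $\phi_i(e)=e$. Then $(A_i,\phi_i)$ is a Lie approximation with no small subgroups. Moreover, $\phi_i(g_i)\to e$ if and only if $\|g_i\|\to0$.

We now compare $B_s(x)$ with larger balls. For a marked isometry $g$ at $x$ of length at most $\rho/4$, define its \emph{defect} by
\[
\mathrm{def}(g)=\sup_\alpha\ \inf\{\mathrm{length}(h):h\text{ is homotopic to }g^\alpha\text{ in }B_{\rho/2}(x)\},
\]
where $\alpha$ ranges over the paths from $x$ of length at most $w/4$.

\begin{prop}[Unique small lifts]\label{pr:lift}
\leavevmode
\begin{enumerate}
\item There is $\epsilon_1>0$ such that, for large $i$, two elements of $A_i(\epsilon_1)$ that are homotopic in $B_\rho(x)$ are equal.
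\item Given $r_i\to0$, there are $r_i'\to0$ such that, for large $i$, every $g$ with $\mathrm{def}(g)\le r_i$ is homotopic in $B_{\rho/2}(x)$ to an element of $A_i(r_i')$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $g,h$ are two such elements, then $k=gh^{-1}$ has trivial isometry, and its loop is contractible in $B_\rho(x)$. For $\epsilon_1$ small, the powers $k^0,\dots,k^{C_0}$ lie in $A_i$ and satisfy $\|k^j\|\le\epsilon$, with $\epsilon$ as in Proposition \ref{pr:nss}. By Lemma \ref{lm:count} two of them coincide. So they form a subgroup, and $k=e$.

(2) It suffices to show that every sequence $g_i=(\gamma_i,c_i)$ with $\mathrm{def}(g_i)\to0$, defined for infinitely many $i$, has a subsequence that is homotopic in $B_{\rho/2}(x)$ to elements $h_i\in A_i$ with $\|h_i\|\to0$.

For each path $\alpha$ from $x$ of length at most $w/4$, choose $(\gamma_i,p_\alpha)$ homotopic to $g_i^\alpha$ in $B_{\rho/2}(x)$, with $\mathrm{length}(p_\alpha)\to0$ uniformly in $\alpha$. Set
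\[h_\alpha=(\gamma_i,\ \alpha*p_\alpha*\gamma_i\alpha^{-1}).\]
For large $i$ it has length less than $w$, and it is homotopic to $g_i$ in $B_{\rho/2}(x)$. The map $f_{h_\alpha}$ moves the point $[\alpha]$ by at most $\mathrm{length}(p_\alpha)$.

The paths of any two $h_\alpha$ differ by a loop of length at most $2w\le s/2$ that is contractible in $B_\rho(x)$. By Lemma \ref{lm:count}, the $h_\alpha$ represent at most $C_0$ elements of $A_i$. Along a subsequence these converge to maps $f^1,\dots,f^{C_0}\in A_\infty$, whose fixed point sets cover $B_{w/4}(y_0)$. One of these sets has positive measure. By Lemma \ref{lm:fix} the corresponding map is the identity, and the elements converging to it are the required $h_i$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{se:proof}

Apply Section \ref{se:loc} and Proposition \ref{pr:glob} at each of the points $x^a$. We obtain local groups $A^a_i$, groups $N^a_i$, and local homomorphisms $\iota$. We may take $\epsilon_0$, $\epsilon_1$ and $\delta_i$ independent of $a$. Forgetting the path is a local homomorphism to $\Gamma$, so it induces homomorphisms
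\[q_a:N^a\to\Gamma,\qquad q_a(\iota(\gamma,c))=\gamma\quad\text{for }(\gamma,c)\in A^a_i(\epsilon_0).\]

Set $\ell=\rho/1000$. An \emph{arrow} from $a$ to $b$ is a pair $\omega=(\beta,\alpha)$, where $\beta\in\Gamma$ and $\alpha$ is a path of length at most $\ell$ from $\beta x^a$ to $x^b$. If $\omega'=(\beta',\alpha')$ is an arrow starting at $b$ and the two lengths add up to at most $\ell$, put $\omega'\omega=(\beta'\beta,\ \beta'\alpha*\alpha')$. Arrows act on marked isometries by
\[\omega\cdot(\gamma,c)=(\beta\gamma\beta^{-1},\beta c)^\alpha,\]
and $\omega'\cdot(\omega\cdot g)=(\omega'\omega)\cdot g$.

\begin{prop}[Transport]\label{pr:transport}
For large $i$, every arrow $\omega=(\beta,\alpha)$ from $a$ to $b$ induces a homomorphism $T_\omega:N^a\to N^b$, and:
\begin{enumerate}
\item $T_{\omega'\omega}=T_{\omega'}T_\omega$, and the trivial arrow induces the identity;
\item $T_\omega$ depends only on $\beta$ and on the homotopy class of $\alpha$ in $B_{\rho/2}(x^b)$;
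\item $q_b(T_\omega u)=\beta\,q_a(u)\,\beta^{-1}$ for all $u\in N^a$;
\item if $g=(\gamma,c)\in A^a_i(\delta_i)$, then $T_{(\gamma,c^{-1})}$ is conjugation by $\iota(g)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $r_i\to0$ with $r_i\ge\delta_i$, and let $g\in A_i^a(r_i)$. Since $\ell+w/4\le R$ and $\beta B_s(x^a)\subset B_{\rho/2}(x^b)$, we have $\mathrm{def}(\omega\cdot g)\le\|g\|$. By Proposition \ref{pr:lift}(2), $\omega\cdot g$ is homotopic in $B_{\rho/2}(x^b)$ to an element
\[t_\omega(g)\in A^b_i(r_i'),\]
where $r_i'\to0$ does not depend on $\omega$ or $g$. By Proposition \ref{pr:lift}(1), it is the only element of $A^b_i(\epsilon_1)$ that is homotopic to $\omega\cdot g$ in the larger ball $B_\rho(x^b)$.

The room between these two balls gives the following identities for large $i$ and all $g,h\in A^a_i(r_i)$. In each case, both sides tend uniformly to $e$, so it is enough to check that they are homotopic in the ball of radius $\rho$.

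First, $t_\omega(gh)=t_\omega(g)t_\omega(h)$. Indeed, $\omega\cdot(gh)$ and $(\omega\cdot g)(\omega\cdot h)$ differ by a backtrack. In forming the product, the homotopy from $\omega\cdot h$ to $t_\omega(h)$ is moved by an isometry that displaces $x^b$ by at most $\|g\|$. So it stays in $B_\rho(x^b)$.

Second, $t_{\omega'}(t_\omega(g))=t_{\omega'\omega}(g)$. Indeed, $\beta'$ carries $B_{\rho/2}(x^b)$ into the $\rho$-ball about the endpoint of $\alpha'$.

Third, $t_\omega(g)$ is unchanged by a homotopy of $\alpha$ in $B_{\rho/2}(x^b)$. Such a homotopy induces one of $\omega\cdot g$ in $B_\rho(x^b)$.

Fourth, for $g=(\gamma,c)$ we have $t_{(\gamma,c^{-1})}(h)=ghg^{-1}$. Indeed, for $h=(\gamma',c')$, both $(\gamma,c^{-1})\cdot h$ and $ghg^{-1}$ are equal to
\[(\gamma\gamma'\gamma^{-1},\ c*\gamma c'*\gamma\gamma'\gamma^{-1}c^{-1}).\]

By the first identity and Proposition \ref{pr:glob}(2), there is a unique homomorphism $T_\omega$ with $T_\omega\circ\iota=\iota\circ t_\omega$ on $A^a_i(r_i)$. It does not depend on the sequence $r_i$, by Proposition \ref{pr:glob}(1). The four assertions can now be checked on the generators $\iota(A^a_i(\delta_i))$, where they follow from the definition of $t_\omega$ and the identities above.
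\end{proof}

\begin{prop}[Trivial monodromy]\label{pr:central}
Let $r=\ell/10$. Suppose that $M_i$ is simply connected and that every point of $M_i$ is within distance $r$ of one of the orbits $\Gamma_ix_i^a$. Then, for large $i$, the homomorphism $q_1:N^1_i\to\Gamma_i$ has normal image and central kernel.
\end{prop}
\begin{proof}
Fix $i$ for which Proposition \ref{pr:transport} holds. A \emph{site} is a pair $p=(\beta,a)\in\Gamma\times\{1,\dots,m\}$. It has a position $|p|=\beta x^a$, a group $N_p=N^a$, and a homomorphism $q_p=\beta q_a(\cdot)\beta^{-1}$. The group $\Gamma$ acts on sites by left multiplication. If $p'=(\beta',b)$ and $\alpha$ is a path of length at most $\ell$ from $|p|$ to $|p'|$, set
\[T(p,\alpha,p')=T_{(\beta'^{-1}\beta,\ \beta'^{-1}\alpha)}:N_p\to N_{p'} .\]
These maps are unchanged when $p,\alpha,p'$ are translated by an element of $\Gamma$. They satisfy $q_{p'}\circ T(p,\alpha,p')=q_p$.

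For each $y\in M$ choose a site $p(y)$ and a path $\lambda_y$ of length at most $r$ from $|p(y)|$ to $y$. For a path $\alpha$ from $y$ to $y'$ of length at most $3r$, put
\[P_\alpha=T\big(p(y),\ \lambda_y*\alpha*\lambda_{y'}^{-1},\ p(y')\big).\]
By Proposition \ref{pr:transport}(1) and (2), $P_{\alpha*\alpha'}=P_{\alpha'}P_\alpha$ whenever $\alpha*\alpha'$ has length at most $3r$. So subdivision defines $P_\alpha$ for all paths. Cutting a homotopy into small squares and using Proposition \ref{pr:transport}(2) shows that $P_\alpha$ is homotopy invariant. Since $M$ is simply connected, $P_\alpha=P_{y,y'}$ depends only on the endpoints.

For sites $p,p'$ with positions $y,y'$ define
\[T_{p,p'}=T(p(y'),\lambda_{y'},p')\circ P_{y,y'}\circ T(p,\lambda_y^{-1},p(y)).\]
Then $T_{p,p}=\id$ and $T_{p',p''}T_{p,p'}=T_{p,p''}$. Since $7r\le\ell$, we also have $T_{p,p'}=T(p,\alpha,p')$ whenever $\alpha$ has length at most $3r$. Every $T_{p,p'}$ is a composition of maps of this kind, as one sees by cutting a path into pieces of length at most $r$. It follows that
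\[T_{\beta p,\beta p'}=T_{p,p'}\quad(\beta\in\Gamma),\qquad q_{p'}\circ T_{p,p'}=q_p .\]

Set $\theta(\beta)=T_{(\beta,1),(e,1)}\in\mathrm{Aut}(N^1)$. Then $\theta$ is a homomorphism, because
\[\theta(\beta\beta')=T_{(\beta,1),(e,1)}\circ T_{(\beta\beta',1),(\beta,1)}=\theta(\beta)\theta(\beta').\]
Moreover $q_1(\theta(\beta)u)=\beta q_1(u)\beta^{-1}$, so the image of $q_1$ is normal. By Proposition \ref{pr:transport}(4), $\theta(q_1(u))$ is conjugation by $u$ for all $u$ in a generating set of $N^1$, and hence for all $u\in N^1$. If $q_1(u)=e$, this conjugation is trivial. So $u$ is central.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that the first assertion fails for $(M_i,\Gamma_i,x_i)$ with $\epsilon=1/i$ and $C=i$. By volume comparison there are points $x_i^1=x_i,x_i^2,\dots,x_i^m$ that are $r$-dense in $\bar B_D(x_i)$, with $m=m(n,\rho,D)$. Their orbits are $r$-dense in $M_i$. Along a subsequence, Propositions \ref{pr:glob} and \ref{pr:central} give normal subgroups
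\[\Gamma_i^0=q_1(N_i^1)\cong N_i^1/Z_i\]
of $\Gamma_i$. Here $N_i^1$ is torsion-free nilpotent, its Hirsch length is bounded independently of $i$, and $Z_i$ is central. Every subgroup of $\Gamma_i^0$ has the same form. So we reach a contradiction once we bound the order of the image of $(\Gamma_i)_{1/i}(x_i)$ in $\Gamma_i/\Gamma_i^0$.

The stabilizer $S$ of $y_0$ in $A^1_\infty$ is a compact group. Choose $k^1,\dots,k^p\in S$ such that the sets $k^jB_{\epsilon_0/2}(e)$ cover $S$, and choose $k_i^j\in A^1_i$ converging to $k^j$. Let $F_i\subset\Gamma_i/\Gamma_i^0$ be the set of cosets of the isometries underlying $k_i^1,\dots,k_i^p$.

Let $g_i\in A^1_i$ have length tending to zero. Every subsequential limit lies in $S$. Hence, for large $i$, some $(k_i^j)^{-1}g_i$ lies in $A^1_i(\epsilon_0)$, and the coset of the isometry underlying $g_i$ belongs to $F_i$. Applied to the products $k_i^jk_i^l$, this shows that the finite set $F_i$ is closed under multiplication, so it is a group. Applied to isometries that move $x_i$ by at most $1/i$, marked by minimizing geodesics, it shows that $F_i$ contains the image of $(\Gamma_i)_{1/i}(x_i)$ for large $i$. Since $|F_i|\le p$, the first assertion follows.

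Finally, if $u\in N$ has finite order in $N/Z$, then a nontrivial power of $u$ is central in $N$. The quotient of a torsion-free nilpotent group by its center is torsion-free, so $u$ is central.
\end{proof}

\section{Abelian subgroups of bounded index}\label{se:cor}

\begin{proof}[Proof of Corollary \ref{co:J}]
Let $\Gamma\le\Isom(M)$ be finite, and take $\epsilon$ from Theorem \ref{th:main}. Representatives of distinct left cosets of $\Gamma_\epsilon(x)$ move $x$ to points more than $\epsilon$ apart. So volume comparison bounds the index of $\Gamma_\epsilon(x)$ in terms of $n$, $\epsilon$ and $D$. The subgroup given by Theorem \ref{th:main} is finite and has central torsion, so it is abelian.
\end{proof}

To apply this to the compact factor of a universal cover, we need a bound on its diameter. For free actions the following lemma is contained in the diameter ratio theorem of \cite{KW}.

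\begin{lemma}\label{lm:diam}
Let $M'$ be a closed simply connected manifold of dimension at most $n$ with $\Ric\ge0$, and let $F\le\Isom(M')$ be finite. Then $\diam(M')\le C(n)\,\diam(M'/F)$.
\end{lemma}
\begin{proof}
Otherwise there are $(M'_i,F_i)$ with $\diam(M_i')=1$ and $\diam(M_i'/F_i)\to0$. A subsequence converges equivariantly to a pair $(X,L)$, where $\diam(X)=1$ and $L$ acts transitively. The group $L$ is a compact Lie group \cite{CN}. The convergence is therefore realized by homomorphisms $F_i\to L$ whose images become dense \cite{MRW,Ha}. By Jordan's classical theorem these images have abelian subgroups of bounded index. Passing to the limit, the identity component of $L$ is a torus. It acts transitively on the connected space $X$, so $X$ is homeomorphic to a torus of positive dimension. But $\pi_1(M_i')$ surjects onto $\pi_1(X)$ for large $i$ \cite{SW}, a contradiction.
\end{proof}

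\begin{proof}[Proof of Corollary \ref{co:FY}]
By \cite{CG}, the universal cover of $M$ is $\RR^k\times M'$, with $M'$ closed and simply connected, and $\pi_1(M)\le\Isom(\RR^k)\times\Isom(M')$. The projection of $\pi_1(M)$ to the first factor has finite kernel and discrete cocompact image. By Bieberbach's theorems, a subgroup $\Gamma$ of index at most $C_1(n)$ acts on $\RR^k$ by translations. If $M'$ is a point we are done, so assume that it is not.

The manifold $M'$ has bounded covering geometry. Indeed, $B_{\rho/2}(0)\times B_{\rho/2}(x)$ is contained in $B_\rho((0,x))$. The induced map of universal covers sends the $\rho/2$-ball onto the $\rho/2$-ball. By \eqref{eq:vol}, we get $M'\in\M(n-k,\rho/2,v')$ with $v'=v'(n,\rho,v)$.

The group $\Gamma$ is finitely generated and has finite commutator subgroup, so its center has finite index. Let $H$ be the closure of its projection to $\Isom(M')$. Then $H$ is a compact Lie group whose identity component $H_0$ is a central torus. There is a finite subgroup $F_0$ with $H=F_0H_0$ \cite[Lemme 5.11]{BS}. The finite groups $F_0\cdot\{h\in H_0:h^j=e\}$ become dense in $H$ as $j\to\infty$. So one of them, call it $F$, satisfies
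\[
\diam(M'/F)\le\diam(M'/H)+1\le\diam\big((\RR^k\times M')/\Gamma\big)+1\le2C_1(n)D+1 .
\]
Lemma \ref{lm:diam} now bounds $\diam(M')$. By Corollary \ref{co:J}, $F$ has an abelian subgroup $F'$ of index at most $C(n,\rho,v,D)$. Then $F'H_0$ is an abelian subgroup of $H$ with the same bound on the index. Its preimage in $\Gamma$ embeds in $\RR^k\times F'H_0$, so it is abelian.
\end{proof}

\begin{example}\label{ex:nil}
Fix a left-invariant metric on the Heisenberg group $\mathbb H$, whose Lie algebra has a basis $X,Y,W=[X,Y]$. For a prime $p$, consider the lattices
\[
\Lambda=\langle\exp X,\ \exp Y,\ \exp(W/p)\rangle\ \lhd\ \Lambda'=\langle\exp(X/p),\ \exp(Y/p)\rangle .
\]
The manifolds $\Lambda\backslash\mathbb H$ have uniformly bounded curvature and diameter. They have uniformly bounded covering geometry because their universal cover is fixed. The nonabelian group $\Lambda'/\Lambda$ of order $p^3$ acts effectively by isometries, and its abelian subgroups have index at least $p$. So Corollary \ref{co:J} fails without simple connectivity. The transport of Proposition \ref{pr:transport} still exists, but it has nontrivial monodromy along the loops $\exp X$ and $\exp Y$.
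\end{example}

\end{document}
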